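\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,enumitem,url}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\frap}{\mathfrak{p}}
\newcommand{\gav}{|\cdot|}
\newcommand{\ISpec}{\mathrm{ISpec}}
\newcommand{\lav}{\overleftarrow{\mathsf{av}}}
\newcommand{\FL}{\mathfrak{P}_{\overleftarrow{\Lambda}}}
\newcommand{\Up}{\overleftarrow{[0,\infty)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
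\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{A Short Proof of the Point-Free Ostrowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng and Vickers proved, by geometric reasoning, that the point-free space of absolute values on $\Z$ with upper real values is homeomorphic to a space of pairs $(\frap,\lambda)$, where $\frap$ is a prime ideal and $\lambda\leq 1$ is an upper real. We give a short proof of the same theorem in the same logic.

The homeomorphism is described by a single equivalence, which says when $|p|<p^q$ for a prime $p$ and a rational $q$. Because the sign of $q$ is decidable, the space never has to be divided into its Archimedean and non-Archimedean parts, and only rational exponents occur. The proof also works over $\N$, which answers a question of Ng and Vickers.
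\end{abstract}

\maketitle

Ostrowski's Theorem \cite{Ost} says that a non-trivial absolute value on $\Q$ is a power of the Euclidean absolute value or of a $p$-adic one. Ng and Vickers \cite[Theorem 4.1]{NVOst} turned this list into a constructive description of a space. They showed that the absolute values $\gav\colon\Z\to\Up$, valued in the upper reals, form a point-free space homeomorphic to that of the pairs $(\frap,\lambda)$ in which $\frap$ is a prime ideal, $\lambda\leq1$ is an upper real, and $\lambda<0$ exactly when $\frap$ has a non-zero element.

The usual proofs of Ostrowski's Theorem begin by deciding whether $\gav$ is Archimedean. This amounts to deciding the sign of $\lambda$, which cannot be done constructively. In \cite{NVOst} the difficulty is met by working separately over the open subspace $\lambda<0$ and over its closed complement, and then combining the results in the lattice of subspaces. Our starting point is that the correspondence has a description in which the question never comes up.

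\begin{observation}\label{obs:main}
An absolute value $\gav$ corresponds to $(\frap,\lambda)$ if and only if, for all primes $p$ and rationals $q$,
\[
 |p|<p^q \quad\Longleftrightarrow\quad \lambda<q\ \wedge\ (q>0\ \vee\ p\in\frap).
\]
\end{observation}

This is justified in Theorem~\ref{thm:main}. It has three uses. First, the equivalence can be checked one $q$ at a time, and the sign of a rational \emph{is} decidable. Second, it tells us how to recover $\gav$. Each rational upper bound of $\lambda$ selects a standard absolute value, Euclidean or $p$-adic according to its sign, and $\gav$ is the infimum of this chain. Third, each side of the equivalence determines the other, so we never have to compute a composite of the two maps.

We know of no earlier proof of the point-free theorem other than that of Ng and Vickers; the two proofs are compared in Discussion~\ref{dis:compare}. No result of \cite{NVOst} is assumed here, but several ideas are borrowed.
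\begin{enumerate}[label=(\alph*)]
\item Ng and Vickers \cite{NVOst,NVExp}: the statement, the definitions and the map $\gav\mapsto(\frap,\lambda)$ are theirs. So is the method of passing from rational to one-sided parameters by directed joins. It appears as the Lifting Lemma of \cite{NVExp}, and is used in \cite{NVOst} for the Archimedean triangle inequality.
\item The classical proofs \cite{Kob,Con,vdW}: it is standard to prove a bound $|n|\leq Cn^q$ and then remove $C$ by taking powers. Excluding a second prime by applying B\'ezout's identity to high powers is also standard; see \cite[Ch.~I, \S2]{Kob}. Lemma~\ref{lem:key} consists of these two arguments, adapted to upper reals.
\item Berkovich \cite[\S1.4]{Ber}: the multiplicative seminorms on $\Z$ form a tree. Our chain consists of rational points on a path in that tree, starting from the Euclidean absolute value.
\end{enumerate}

\tableofcontents

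\section{Preliminaries}\label{sec:prelim}

\subsection{Point-free spaces}
A \emph{space} $[\mathbb T]$ is given by a geometric theory $\mathbb T$. Its points are the models of $\mathbb T$, in any topos over the base, and a \emph{map} is a geometric construction of points from points; see \cite{Vic} or \cite[\S1]{NVExp}. The base may be any elementary topos with a natural numbers object.

For the two spaces that concern us, a point consists of subsets of $\Z$, $\Q$ or $\Z\times\Q$. To obtain a homeomorphism, it is enough to define the subsets on each side by geometric formulae in those on the other, and to prove constructively that the results satisfy the axioms and that the two constructions are inverse. Such a proof applies to the generic points, and so establishes equalities of maps.

\begin{convention}
The letters $p,\ell$ denote positive prime numbers, and $q,r,s,t,u,v$ denote rationals. We use neither excluded middle nor choice. Equality and order on $\Z$ and $\Q$, and divisibility on $\Z$, are decidable, and we argue by cases on them freely.
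\end{convention}

\subsection{Upper reals}
An \emph{upper real} $x$ is a subset of $\Q$, with membership written $x<q$, such that $x<q$ iff $x<s$ for some $s<q$. We write $x\leq y$ if $y<q$ always implies $x<q$. The infimum of a family of upper reals is their union. A Dedekind real $c$ is determined by its upper section, which is an upper real, and $x<c$ means that $x<r<c$ for some $r$.

The space $\overleftarrow{[-\infty,1]}$ consists of the upper reals $x\leq1$, and $\Up$ of the inhabited upper reals $x\geq0$. In $\Up$ we have $x+y<r$ iff there are $u,v$ with $x<u$, $y<v$ and $u+v<r$, and similarly for products. These operations are monotone, obey the laws of a commutative semiring, and extend the operations on non-negative Dedekind reals.

For integers $n,k\geq1$ and $j$, the power $n^{j/k}$ is the positive Dedekind real that compares with a rational $r>0$ as $n^j$ compares with $r^k$. We use the index laws for these rational powers, and their monotonicity: $n^q$ is strictly increasing in $q$ when $n\geq2$, weakly increasing in $n$ when $q\geq0$, and weakly decreasing in $n$ when $q\leq0$. For this background see \cite[\S\S1--2]{NVExp}.

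\begin{lemma}\label{lem:upper}
The following hold in $\Up$.
\begin{enumerate}[label=(\roman*)]
\item If $r>0$ and $x_1\cdots x_k<r^k$, then $x_i<r$ for some $i$.
\item Let $x_s$ and $y_s$ be weakly increasing in $s$, where $s$ ranges over an inhabited subset of $\Q$. Then $\inf(x_s+y_s)=\inf x_s+\inf y_s$ and $\inf(x_sy_s)=(\inf x_s)(\inf y_s)$.
\item For a fixed prime $p$, the set $\{q\mid x<p^q\}$ is an upper real, and it determines $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): There are rationals $u_i$ with $x_i<u_i$ and $u_1\cdots u_k<r^k$, and one of them is less than $r$.

(ii): Two bounds $x_s<u$ and $y_t<v$ both remain valid at the index $\min(s,t)$.

(iii): Both claims follow from the density of the powers $p^q$ among the positive reals. Given $0<u<v$, take $k\geq1$ with $pu^k<v^k$, and then the least integer $j$ with $u^k<p^j$. We get $u<p^{j/k}<v$.
\end{proof}

\subsection{Prime ideals}
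The points of $\ISpec(\Z)$ are the \emph{prime ideals}: the ideals $\frap\subseteq\Z$ such that $1\notin\frap$, and $ab\in\frap$ implies $a\in\frap$ or $b\in\frap$. The formulae $a\in\frap$ are its subbasic opens, so it has the coZariski topology. A set is a \emph{subsingleton} if any two of its elements are equal. The next lemma is a variant of \cite[Lemma 1.14]{NVOst}.

\begin{lemma}\label{lem:ideals}
The prime ideals of $\Z$ are exactly the sets
\[
 \langle S\rangle:=\{0\}\cup\bigcup_{p\in S}p\Z
\]
with $S$ a subsingleton set of primes. Moreover, $S$ is the set of primes in $\langle S\rangle$.
\end{lemma}
\begin{proof}
By B\'ezout's identity, a prime ideal cannot contain two distinct primes. By factorisation, it contains a non-zero integer iff it contains one of its prime factors. So it has the stated form.

Conversely, let $S$ be a subsingleton. Given finitely many elements of $\langle S\rangle$, either they are all zero, or we obtain some $p\in S$, and then $\langle S\rangle=p\Z$. Hence each axiom for $\langle S\rangle$ follows from the same axiom for $\{0\}$ or for $p\Z$. The last claim is clear.
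\end{proof}

\section{The Geometric Theory of Absolute Values}\label{sec:theory}

\begin{definition}[{\cite[Definition 2.1]{NVOst}}]\label{def:av}
An \emph{absolute value} on $\Z$ is a map $\gav\colon\Z\to\Up$ such that
\[
 |0|=0,\qquad |1|=1,\qquad |mn|=|m||n|,\qquad |m+n|\leq|m|+|n|.
\]
These are the points of a space $[\lav]$, whose subbasic opens are the formulae $|n|<r$.
\end{definition}

By induction, $|n|\leq n$ for $n\in\N$. The element $x=|{-1}|$ satisfies $x^2=1$, so $x\leq1$ by Lemma~\ref{lem:upper}(i), and then $1=x^2\leq x$. Thus $|{-n}|=|n|$, and an absolute value is determined by its values at the primes.

\begin{example}\label{ex:standard}
We need the familiar examples only for rational exponents. Each formula below is for $n\geq1$, and is extended to $\Z$ by $|0|=0$ and $|{-n}|=|n|$. Both are clearly multiplicative.
\begin{enumerate}[label=(\roman*)]
\item $n\mapsto n^s$, for $0<s\leq1$. The triangle inequality holds because $n^s$ increases with $n$ and, for $m,n\geq1$,
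\[
 (m+n)^s=m(m+n)^{s-1}+n(m+n)^{s-1}\leq m^s+n^s.
\]
\item $n\mapsto \ell^{\,s\cdot\ord_\ell(n)}$, for $s\leq0$, where $\ord_\ell(n)$ is the exponent of the prime $\ell$ in $n$. The triangle inequality holds because $\ord_\ell(m+n)\geq\min(\ord_\ell(m),\ord_\ell(n))$ whenever $m$, $n$ and $m+n$ are non-zero.
\end{enumerate}
\end{example}

\section{A preliminary lemma for absolute values on \texorpdfstring{$\Z$}{Z}}\label{sec:lemma}

\begin{lemma}\label{lem:key}
Let $\gav$ be an absolute value on $\Z$.
\begin{enumerate}[label=(\roman*)]
\item If $q\geq0$ and $|p|<p^q$ for some prime $p$, then $|n|\leq n^q$ for all $n\geq1$.
\item The set of primes $p$ with $|p|<1$ is a subsingleton.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The function $h(n):=|n|\,n^{-q}$ is multiplicative on the positive integers, and $h(p)<u<1$ for some rational $u>0$. Put $C:=p/(1-u)$. We show by strong induction that $h(n)\leq C$. If $n<p$, then $h(n)\leq|n|\leq p\leq C$. Otherwise $n=pm+d$ with $1\leq m<n$ and $0\leq d<p$. Since $n^{-q}\leq(pm)^{-q}\leq1$,
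\[
 h(n)\leq h(p)h(m)+|d|\leq uC+p=C.
\]
Now, given $r>1$, take $k$ with $C<r^k$. Then $h(n)^k=h(n^k)<r^k$, so $h(n)<r$ by Lemma~\ref{lem:upper}(i). Hence $h(n)\leq1$.

(ii): Suppose $|p|<1$ and $|\ell|<1$. Equality of primes is decidable, so it suffices to refute $p\neq\ell$. Take $k\geq1$ with $|p|^k<\frac12$ and $|\ell|^k<\frac12$. If $p\neq\ell$, there are positive integers $a,b$ with $ap^k=b\ell^k+1$. By (i) with $q=0$ we have $|a|\leq1$ and $|b|\leq1$, which gives the contradiction
\begin{equation}\label{eq:bezout}
 1\leq|ap^k|+|b\ell^k|\leq|p|^k+|\ell|^k<1.\qedhere
\end{equation}
\end{proof}

\section{Ostrowski's Theorem for \texorpdfstring{$\Z$}{Z}}\label{sec:main}

\begin{theorem}[Ostrowski's Theorem for $\Z$]\label{thm:main}
Let
\[
 \FL:=\bigl\{(\frap,\lambda)\in\ISpec(\Z)\times\overleftarrow{[-\infty,1]}
 \;\big|\; \lambda<0\leftrightarrow\exists a\neq0.\ a\in\frap\bigr\}.
\]
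There is a homeomorphism $[\lav]\cong\FL$. Under it, $\gav$ corresponds to $(\frap,\lambda)$ iff, for all primes $p$ and rationals $q$,
\begin{equation}\label{eq:match}\tag{$*$}
 |p|<p^q\quad\Longleftrightarrow\quad\lambda<q\ \wedge\ (q>0\ \vee\ p\in\frap).
\end{equation}
\end{theorem}

By Lemma~\ref{lem:ideals}, the condition defining $\FL$ says that $\lambda<0$ iff $\frap$ contains a prime, which is then unique. Say that $\gav\in[\lav]$ and $(\frap,\lambda)\in\FL$ \emph{match} if \eqref{eq:match} holds for all $p$ and $q$. We first note that matches are unique, and then construct them in each direction.

\begin{lemma}\label{lem:unique}
If $\gav$ and $(\frap,\lambda)$ match, then each determines the other.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:upper}(iii), the pair determines every $|p|$, and hence $\gav$. Conversely, \eqref{eq:match} forces
\begin{equation}\label{eq:pair}
 p\in\frap\iff|p|<1,\qquad\qquad\lambda<q\iff\exists p.\ |p|<p^q,
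\end{equation}
which determines the pair by Lemma~\ref{lem:ideals}. The first equivalence is \eqref{eq:match} at $q=0$, since $p\in\frap$ implies $\lambda<0$. In the second, $\Leftarrow$ is immediate. For $\Rightarrow$, take $p=2$ if $q>0$, and take the prime in $\frap$ if $q\leq0$.
\end{proof}

\subsection{First Direction: From an Absolute Value to a Pair}

Given $\gav\in[\lav]$, we read \eqref{eq:pair} as a definition. That is, $\widehat f(\gav):=(\frap,\lambda)$ is given by the geometric formulae
\[
 n\in\frap\iff n=0\ \vee\ \exists p.\,(p\text{ divides }n\ \wedge\ |p|<1),
 \qquad\quad
 \lambda<q\iff\exists p.\ |p|<p^q.
\]

\begin{proposition}\label{prop:first}
This pair lies in $\FL$ and matches $\gav$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:key}(ii) and~\ref{lem:ideals}, $\frap$ is a prime ideal, and its primes are those with $|p|<1$. By Lemma~\ref{lem:upper}(iii), $\lambda$ is a union of upper reals, hence an upper real. We have $\lambda\leq1$ because $|2|\leq2$. By definition, $\lambda<0$ iff $\frap$ contains a prime. Thus $(\frap,\lambda)\in\FL$.

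In \eqref{eq:match}, the implication $\Rightarrow$ holds because $p^q\leq1$ when $q\leq0$. For $\Leftarrow$, assume the right-hand side, and take a prime $\ell$ with $|\ell|<\ell^q$.
\begin{itemize}
\item If $q>0$, then $|\ell|<\ell^s$ for some $s$ with $0\leq s<q$. Lemma~\ref{lem:key}(i) gives $|p|\leq p^s<p^q$.
\item If $q\leq0$, then both $p$ and $\ell$ lie in $\frap$. Hence $p=\ell$, and $|p|<p^q$.\qedhere
\end{itemize}
\end{proof}

\subsection{Second Direction: From a Pair to an Absolute Value}

\begin{construction}\label{cons:second}
Let $(\frap,\lambda)\in\FL$. For each rational $s$ with $\lambda<s$, let $\|\cdot\|_s$ be the absolute value of Example~\ref{ex:standard} given, for $n\geq1$, by
\[
 \|n\|_s:=
 \begin{cases}
  n^{\min(s,1)} & \text{if } s>0,\\
  \ell^{\,s\cdot\ord_\ell(n)} & \text{if } s\leq0,\text{ where $\ell$ is the prime in $\frap$.}
 \end{cases}
\]
In the second case $\lambda<s\leq0$, so $\ell$ exists and is unique. Define $\widehat g(\frap,\lambda):=\gav$ by
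\[
 |n|:=\inf_{\lambda<s}\|n\|_s\qquad(n\in\Z).
\]
This is geometric. Explicitly, for $n\geq1$, the relation $|n|<r$ is given by the formula
\[
 \exists s>0.\,\bigl(\lambda<s\ \wedge\ n^{\min(s,1)}<r\bigr)
 \ \vee\
 \exists s\leq0.\,\exists\ell.\,\bigl(\lambda<s\ \wedge\ \ell\in\frap\ \wedge\ \ell^{\,s\cdot\ord_\ell(n)}<r\bigr).
\]
\end{construction}

\begin{proposition}\label{prop:second}
This $\gav$ is an absolute value and matches $(\frap,\lambda)$.
\end{proposition}
\begin{proof}
The index set is inhabited, since $\lambda<2$. Also $\|n\|_s$ is weakly increasing in $s$. This is clear within each of the two cases, and $\|n\|_s\leq1\leq\|n\|_t$ when $s\leq0<t$ and $n\neq0$. By Lemma~\ref{lem:upper}(ii), the four axioms pass from the $\|\cdot\|_s$ to their infimum.

To prove \eqref{eq:match}, fix $p$. Then $\|p\|_s=p^{e(s)}$, where
\[
 e(s)=
 \begin{cases}
  \min(s,1) & \text{if } s>0,\\
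  s & \text{if } s\leq0\text{ and }p=\ell,\\
  0 & \text{if } s\leq0\text{ and }p\neq\ell.
 \end{cases}
\]
So $|p|<p^q$ iff $e(s)<q$ for some $s$ with $\lambda<s$.

Suppose there is such an $s$. In all three cases $\lambda\leq e(s)$, so $\lambda<q$. If $q\leq0$, then $e(s)<0$, so $p=\ell\in\frap$.

Conversely, assume the right-hand side of \eqref{eq:match}. Take $s$ with $\lambda<s<q$, choosing it positive if $q>0$. Then $s>0$ or $p\in\frap$, and either way $e(s)\leq s<q$.
\end{proof}

We now have maps $\widehat f\colon[\lav]\to\FL$ and $\widehat g\colon\FL\to[\lav]$, each sending a point to a match of it. By Lemma~\ref{lem:unique} they are mutually inverse. \textbf{Theorem~\ref{thm:main} is proved.}

\begin{remark}\label{rem:same}
This is the same homeomorphism as in \cite[\S4.1]{NVOst}, where $\frap=\{n\mid |n|<1\}$ and $\lambda=\inf_p\log_p|p|$. The upper real in Lemma~\ref{lem:upper}(iii) is $\log_px$, so the two definitions of $\lambda$ agree. As for $\frap$, a non-zero $n$ with $|n|<1$ has a prime factor $p$ with $|p|<1$, by Lemma~\ref{lem:upper}(i). Conversely, if $|p|<1$, then $|pm|\leq|p|<1$ for all $m\in\Z$, by Lemma~\ref{lem:key}(i).
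\end{remark}

\section{Absolute Values on \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

The usual form of Ostrowski's Theorem (cf.\ \cite[Theorem 5.8]{NVOst}) can be read off from \eqref{eq:match}. Its statement involves real exponents, so here we use exponentiation and logarithms of Dedekind reals, with their usual laws \cite[\S\S3--4]{NVExp}. Write $\gav_\infty$ for the Euclidean absolute value, and $\gav_p$ for the $p$-adic one with $|p|_p=1/p$.

\begin{corollary}
Let $\gav$ be a map from $\Q$ to the non-negative Dedekind reals satisfying the axioms of Definition~\ref{def:av}, and let $n$ be a positive integer.
\begin{enumerate}[label=(\roman*)]
\item If $|n|<1$, then $\gav=\gav_p^\alpha$ for some prime $p$ and some $\alpha\in(0,\infty)$.
\item If $|n|>1$, then $\gav=\gav_\infty^\alpha$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each $|p|$ is invertible, so the values at the primes determine $\gav$, and $\lambda_p:=\log_p|p|$ is a Dedekind real. Let $(\frap,\lambda)$ match the restriction of $\gav$ to $\Z$. The left-hand side of \eqref{eq:match} now reads $\lambda_p<q$.

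(i): Here $\frap$ contains a prime $p$, and $\lambda<0$. For $\ell\neq p$, \eqref{eq:match} says that $\lambda_\ell<q$ iff $q>0$, so $|\ell|=1$. Take $\alpha=-\lambda_p$.

(ii): By Lemma~\ref{lem:key}(i), $\frap$ contains no prime, so $\lambda<q$ implies $q>0$. By \eqref{eq:match}, every $\lambda_p$ has upper section $\lambda$. They therefore have a common value $\alpha\leq1$, which is positive because $n^\alpha=|n|>1$.
\end{proof}

\section{Further Remarks and Discussion}\label{sec:remarks}

Ng and Vickers ask in \cite[Discussion 4.4]{NVOst} whether the theorem can be proved entirely in terms of absolute values on $\N$, given the subtractive triangle inequality $|m|\leq|m+n|+|n|$. Their obstacle is the need for a subtractive form of the ultrametric inequality. The proof above has no such need, and uses only the case $m=1$ of their axiom.

\begin{corollary}\label{cor:N}
Suppose $\gav\colon\N\to\Up$ satisfies the axioms of Definition~\ref{def:av} on $\N$, and also $1\leq|n+1|+|n|$ for all $n\in\N$. Then it is the restriction of a unique absolute value on $\Z$.
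\end{corollary}
\begin{proof}
Lemma~\ref{lem:key} and Proposition~\ref{prop:first} involve the values of $\gav$ only at natural numbers. The one step that relies on $|{-n}|=|n|$ is the first inequality of \eqref{eq:bezout}, and this is the new hypothesis at $n=b\ell^k$. So we obtain $(\frap,\lambda)\in\FL$ satisfying \eqref{eq:match}. By Proposition~\ref{prop:second} and Lemma~\ref{lem:upper}(iii), $\widehat g(\frap,\lambda)$ agrees with $\gav$ at the primes, and hence on $\N$. Uniqueness is clear.
\end{proof}

The extra hypothesis cannot be dropped. The map with $0\mapsto0$ and $n\mapsto1/n$ for $n\geq1$ satisfies the other four axioms on $\N$, but violates Lemma~\ref{lem:key}(ii).

\begin{discussion}[Comparison with Earlier Proofs]\label{dis:compare}
The numbered references in the first three items are to the August 2023 version of \cite{NVOst}.
\begin{itemize}
\item \emph{Topology.} That proof uses the Case-Splitting Lemma 1.4 three times: to show that $\widehat g$ produces absolute values, and once for each composite. Here closed complements and the lattice of subspaces do not appear.
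\item \emph{Arithmetic.} That proof uses a growth lemma, a logarithmic comparison of two bases, and a binomial proof of the ultrametric inequality (Lemmas 3.1--3.3). It also rests on the laws of exponentiation with upper real exponents (Theorem 1.8). Here all of these give way to the single lemma of Section~\ref{sec:lemma}. The ultrametric inequality was needed to make $\{n\mid|n|<1\}$ an ideal, and we avoid it by generating the ideal from its primes.
\item \emph{The inverse map.} There, $\widehat g$ is a formula combining $\min$, $\inf$, $\max$ and a product (Construction 4.5). Both maps are evaluated on each of the two subspaces, where the axioms and the composites are then checked (Propositions 4.2, 4.7 and 4.8). Here the axioms are inherited from a chain of standard absolute values, and the composites are settled by uniqueness of matches.
\item \emph{The classical proofs.} The arguments in \cite{Kob,Con,vdW} classify the points of the space, starting from the undecidable alternative between bounded and unbounded absolute values. They do not give the homeomorphism. Our proof takes from them only the upper estimate and the B\'ezout step. It needs no separate lower estimate, and no least integer with $|n|>1$ or $|n|<1$.
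\end{itemize}
\end{discussion}

\begin{thebibliography}{vdW91}

\bibitem[Ber90]{Ber}
Vladimir Berkovich.
\newblock {\em Spectral Theory and Analytic Geometry over Non-Archimedean Fields}.
\newblock American Mathematical Society, 1990.

\bibitem[Con]{Con}
Keith Conrad.
\newblock Ostrowski's theorem for $\mathbf{Q}$.
\newblock Expository note, \url{https://kconrad.math.uconn.edu/blurbs/gradnumthy/ostrowskiQ.pdf}.

\bibitem[Kob84]{Kob}
Neal Koblitz.
\newblock {\em $p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions}.
\newblock Springer-Verlag, second edition, 1984.

\bibitem[NV22]{NVExp}
Ming Ng and Steven Vickers.
\newblock Point-free construction of real exponentiation.
\newblock {\em Logical Methods in Computer Science}, 18(3), article 15, 2022.

\bibitem[NV23]{NVOst}
Ming Ng and Steven Vickers.
\newblock A point-free look at {O}strowski's theorem and absolute values.
\newblock arXiv:2308.14758, 2023.

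\bibitem[Ost16]{Ost}
Alexander Ostrowski.
\newblock \"Uber einige L\"osungen der Funktionalgleichung $\varphi(x)\cdot\varphi(y)=\varphi(xy)$.
\newblock {\em Acta Mathematica}, 41:271--284, 1916.

\bibitem[vdW91]{vdW}
B.L. van~der Waerden.
\newblock {\em Algebra}, volume~2.
\newblock Springer-Verlag, 1991.

\bibitem[Vic07]{Vic}
Steven Vickers.
\newblock Locales and toposes as spaces.
\newblock In M.~Aiello, I.~Pratt-Hartmann, and J.~van Benthem, editors, {\em Handbook of Spatial Logics}, pages 429--496. Springer, 2007.

\end{thebibliography}

\end{document}
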